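\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\divi}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[A short proof of the ACC for exceptional singularities]{A short proof of the ACC for minimal log discrepancies of exceptional singularities}
\author{Claude}
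\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Liu and Shokurov proved the ACC for minimal log discrepancies of exceptional singularities, and of singularities admitting an $\epsilon$-plt blow-up, with coefficients in any DCC set. We deduce these theorems directly from the boundedness of Fano varieties and the ACC for log canonical thresholds. Bounded complements, uniform rational polytopes and normalized volumes are replaced by Cramer's rule on a resolution of the exceptional divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$.

Minimal log discrepancies (mlds) measure the singularities that occur in the minimal model program. Shokurov \cite{Sho04} reduced the termination of flips to two statements about them. One is lower semicontinuity, and the other is the following ascending chain condition (ACC). We write $B\in\Gamma$ when the nonzero coefficients of $B$ lie in $\Gamma$.

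\begin{conj}[{\cite[Problem 5]{Sho88}}]\label{conj:acc}
Fix a positive integer $d$ and a set $\Gamma\subset[0,1]$ satisfying the descending chain condition (DCC). Then the mlds of $d$-dimensional lc germs $(X\ni x,B)$ with $B\in\Gamma$ form an ACC set.
\end{conj}

Established cases include surfaces \cite{Ale93,Sho91}, toric pairs \cite{Bor97,Amb06}, a fixed germ with $\Gamma$ finite \cite{Kaw14}, and smooth threefolds \cite{Kaw23}. Exceptional singularities with standard coefficients were treated by Moraga \cite{Mor18}, building on \cite{Sho00,PS01}. Han, Liu and Shokurov \cite{HLS19} settled the exceptional case for every DCC set. The purpose of this paper is to give a short proof of their theorem.

\medskip

\noindent\textbf{ACC for mlds of exceptional singularities.} An lc germ $(X\ni x,B)$ is \emph{exceptional} if no lc germ $(X\ni x,B+G)$ with $G\geq0$ has two distinct lc places with center $x$.

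\begin{thm}[{\cite[Theorem 1.2]{HLS19}}]\label{thm:exc}
Fix a positive integer $d$ and a DCC set $\Gamma\subset[0,1]$. There are an ACC set $\Gamma'$ and a real number $\epsilon>0$, depending only on $d$ and $\Gamma$, such that the following hold for every $d$-dimensional exceptional singularity $(X\ni x,B)$ with $B\in\Gamma$.
\begin{enumerate}
\item $\mld(X\ni x,B)\in\Gamma'$.
\item If $d\geq2$ and $0<\mld(X\ni x,B)\leq\epsilon$, then the germ is klt, it has exactly one reduced component $E$, and $\mld(X\ni x,B)=a(E,X,B)$.
\end{enumerate}
If $\Gamma$ is finite, then $\Gamma'$ can be chosen with no nonzero accumulation point.
\end{thm}

A reduced component is the exceptional divisor of a plt blow-up (Definition \ref{defn:plt}). As in \cite{HLS19}, the theorem is obtained from two more general statements about $\epsilon$-plt blow-ups.

\begin{thm}[{\cite[Theorem 1.3]{HLS19}}]\label{thm:mld}
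Fix a positive integer $d$, a real number $\epsilon>0$ and a DCC set $\Gamma\subset[0,1]$. Consider the $d$-dimensional klt germs $(X\ni x,B)$ with $B\in\Gamma$ that have an $\epsilon$-plt blow-up, and denote its reduced component by $E$.
\begin{enumerate}
\item The numbers $\mld(X\ni x,B)$ form an ACC set. If $\Gamma$ is finite, this set has no nonzero accumulation point.
\item If $\mld(X\ni x,B)\leq\epsilon$, then the mld is attained at $E$ and at no other divisor.
\end{enumerate}
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 1.4]{HLS19}}]\label{thm:ld}
In the setting of Theorem \ref{thm:mld}, fix also $\epsilon_0,M>0$, and consider only the germs with $a(E,X,B)\geq\epsilon_0$. Then the numbers $a(F,X,B)\leq M$, where $F$ is a prime divisor over $X\ni x$, form an ACC set. If $\Gamma$ is finite, this set is finite.
\end{thm}

\noindent\textbf{Comparison with earlier proofs.} The proof in \cite{HLS19} goes through a theory of complements with real coefficients. That theory is built from Birkar's bounded complements \cite{Bir19}, the global ACC \cite{HMX14}, and uniform rational polytopes derived from \cite{Nak16}. The proof also lifts complements from $E$, applies Birkar's bound for lc thresholds of linear systems \cite{Bir21}, and, for finite $\Gamma$, estimates normalized volumes of finite covers. For mlds bounded away from zero there is a second route to the ACC: the local volume is bounded below by \cite[Theorem 1.5]{HLQ23}, and then \cite[Theorem 1.3]{HLQ24} applies. This route rests on local K-stability and on the discreteness theorem of \cite{Nak16}.

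Beyond the standard minimal model program, our proof quotes two theorems, both of which are also quoted in \cite{HLS19}. These are the boundedness of Fano varieties (Theorem \ref{thm:bab}) and the ACC for lc thresholds (Theorem \ref{thm:lct}). Each is applied once, and the second is needed only for Theorem \ref{thm:exc}. Birkar's proof of the first does involve complements; what we simplify is the passage from these two theorems to the results above. We neither use nor reprove the theorems of \cite{HLS19} on complements and on local fundamental groups.

There are two simplifications. First, we compare the boundary on the plt blow-up with the smaller boundary $E$, where \cite{HLS19} compares it with a larger one, a complement. Real coefficients then need no approximation. Second, both estimates needed for this comparison come from one system of linear equations (Lemma \ref{lem:cramer}).

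\medskip

\noindent\textbf{Ideas taken from earlier work.} The reduction to $\epsilon$-plt blow-ups (Lemma \ref{lem:gap}) follows \cite[Lemma 3.22]{HLS19}, which adapts \cite[7.2]{Bir19}. Bounding $E$ and computing $a(E,X,B)$ on a complete intersection curve is the method of \cite[Lemma 4.1, Proposition 4.3]{HLS19} and \cite{Mor18}. Lemma \ref{lem:lift}, and the use of an index one cover to prove it, are due to Yuchen Liu \cite[Theorem A.1]{HLS19}. An index bound is combined with a threshold bound in both \cite[Section 7]{HLS19} and \cite[Lemma 3.3]{HLQ24}.

The boundedness of Cartier indices in bounded families is known from \cite[Theorem 1.10]{HLQ23} and \cite[Theorem 1.2]{HJ25}, whose proofs rely on local volumes. Lemmas \ref{lem:cramer} and \ref{lem:descend} prove the case we need directly. The linear system in the former is the one Mumford \cite{Mum61} used to pull back divisors on surfaces, and the latter uses the cone theorem in the manner of \cite[Lemma 2.24]{Bir19}. All of these steps are proved below.

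\medskip

\noindent\textit{Structure of the paper.} Section 2 outlines the argument. Section 3 states the quoted results and shows that exceptional singularities have $\epsilon$-plt blow-ups. Section 4 contains the uniform estimates, and Section 5 derives the three theorems from them.

\section{Sketch of the proofs}

Let $W$ be a small $\Qq$-factorialization of an $\epsilon$-plt blow-up of $(X\ni x,B)$. Let $S$ be its exceptional divisor and $B_W=\sum b_iB_i$ the strict transform of $B$. For a divisor $F$ over $X\ni x$,
\[
a(F,X,B)=a(F,W,S)-\sum_i b_i\mult_FB_i+a(S,X,B)\mult_FS.
\]
The $b_i$ lie in a DCC set and occur with a minus sign. Intersecting with a curve in $S$ shows that $a(S,X,B)$ lies in an ACC set. So it is enough to confine $a(F,W,S)$, $\mult_FB_i$ and $\mult_FS$ to a finite set, when $a(F,X,B)\leq M$ and $a(S,X,B)\geq\epsilon_0$.

These numbers have bounded denominators if Cartier indices on $W$ are bounded. They have bounded size if $(W,(1+t)B_W+S)$ is plt for a uniform $t>0$. Both conditions can be checked on $S$, and then on a log resolution $T\to S$. There they say that pulling back a divisor creates only bounded denominators and bounded coefficients. A pullback is the solution of a linear system of intersection numbers on $T$. Since $S$ lies in a bounded family, finitely many matrices suffice, and Cramer's rule gives both bounds.

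\section{Preliminaries}

\subsection{Pairs and singularities}

Our terminology is that of \cite{KM98}, except that boundaries have real coefficients and $a(F,X,B)$ denotes the \emph{log} discrepancy. An \emph{lc place} is a prime divisor of log discrepancy $0$. A pair is \emph{$\epsilon$-lc} if all its log discrepancies are at least $\epsilon$. A \emph{Weil divisor} has integer coefficients. For an $\Rr$-divisor $D$, let $\|D\|$ be the largest absolute value of a coefficient. If $D$ is $\Rr$-Cartier, $\mult_FD$ is the coefficient of $F$ in the pullback of $D$.

In a germ $(X\ni x,B)$ the point $x$ is closed, and we freely replace $X$ by an affine neighborhood of $x$. A prime divisor is \emph{over $X\ni x$} if its center on $X$ is $x$. For an lc germ, $\mld(X\ni x,B)$ is the minimum of $a(F,X,B)$ over such divisors. If $d=1$, the only such divisor is $x$, with log discrepancy $1-\mult_xB$, and Theorems \ref{thm:exc}--\ref{thm:ld} are immediate. \emph{From now on $d\geq2$.}

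\begin{thm}[{\cite[Corollaries 1.4.2, 1.4.3, Theorem 3.9.1]{BCHM10}}]\label{thm:mmp}
\leavevmode
\begin{enumerate}
\item Let $(W,\Theta)$ be $\Qq$-factorial klt and $W\to X$ projective birational. Then some $(K_W+\Theta)$-MMP over $X$ ends with a model on which the transform of $K_W+\Theta$ is semiample over $X$.
\item Let $(X,B)$ be klt, and let $\mathcal F$ be a finite, possibly empty, set of exceptional prime divisors of log discrepancy less than $1$. Then there is a projective birational morphism $W\to X$, with $W$ $\Qq$-factorial, whose exceptional divisors are exactly the members of $\mathcal F$.
\end{enumerate}
\end{thm}

On the model in (2), every $\Rr$-divisor $D$ has an MMP over $X$ that makes it semiample over $X$. Indeed, $D\sim_{\Rr,X}D'\geq0$, and (1) applies to the crepant pullback of $(X,B)$ plus a small multiple of $D'$.

\begin{thm}[{Adjunction, \cite[3.9]{Sho92}, \cite[16.6, 17.2, 17.5, 17.6]{Kol92}}]\label{thm:adj}
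Let $S$ be a prime divisor on a $\Qq$-factorial variety $W$, with $(W,S)$ plt. Then $S$ is normal and $(K_W+S)|_S=K_S+\Delta_0$, where $\Delta_0$ is the different. Let $\Theta\geq0$ be an $\Rr$-divisor not containing $S$, and put $\Delta=\Delta_0+\Theta|_S$.
\begin{enumerate}
\item Each prime divisor $V\subset S$ has coefficient $1-\frac1m$ in $\Delta_0$ for some positive integer $m$. For every Weil divisor $D$ on $W$, $mD$ is Cartier at the generic point of $V$.
\item If $a(F,W,\Theta+S)\geq\epsilon$ for all $F\neq S$ with center in $S$, then $(S,\Delta)$ is $\epsilon$-lc.
\item If $(S,\Delta)$ is klt, then $(W,\Theta+S)$ is plt near $S$.
\end{enumerate}
\end{thm}

\begin{thm}[{Connectedness, \cite[Theorem 5.48]{KM98}}]\label{thm:conn}
Let $\mu\colon X'\to X$ be a log resolution of a pair $(X,B)$, and write $K_{X'}+B'=\mu^*(K_X+B)$. The union of the components of $B'$ of coefficient at least $1$ is connected near every fiber of $\mu$.
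\end{thm}

The references state the last two theorems for $\Qq$-divisors. The first extends to $\Rr$-divisors by perturbing $\Theta$. The proof of the second, by Kawamata--Viehweg vanishing, applies to $\Rr$-divisors unchanged.

\begin{thm}[{ACC for lc thresholds, \cite[Theorem 1.1]{HMX14}}]\label{thm:lct}
Fix $d$ and a DCC set $\Gamma\subset[0,1]$. The thresholds $\lct(W,\Theta;D)$, where $(W,\Theta)$ is lc of dimension $d$, $\Theta\in\Gamma$, and $D$ is a $\Qq$-Cartier prime divisor, form an ACC set.
\end{thm}

\subsection{Plt blow-ups}

\begin{defn}\label{defn:plt}
A \emph{plt blow-up} of a klt germ $(X\ni x,B)$ is a projective birational morphism $f\colon Y\to X$ from a normal variety with exactly one exceptional prime divisor $E$, such that $f(E)=x$, $-E$ is ample over $X$, and $(Y,B_Y+E)$ is plt near $E$. Here $B_Y$ is the strict transform of $B$. The divisor $E$ is the \emph{reduced component}. The blow-up is \emph{$\epsilon$-plt} if
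\[
a(F,Y,B_Y+E)>\epsilon\quad\text{for every prime divisor $F\neq E$ over $X\ni x$.}
\]
\end{defn}

Since $-E$ is ample over $X$, we have $f^{-1}(x)=E$. So after shrinking $X$ we always assume that $(Y,B_Y+E)$ is plt and $(Y,B_Y)$ is klt.

\begin{rem}
In \cite[Definitions 3.11, 3.14]{HLS19}, the conditions ``$\epsilon$-plt'' and ``exceptional'' also constrain divisors with larger centers, and they imply ours. Also, an $\epsilon_0$-lc germ satisfies $a(E,X,B)\geq\epsilon_0$. Thus Theorems \ref{thm:exc}--\ref{thm:ld} contain \cite[Theorems 1.2--1.4]{HLS19}.
\end{rem}

\begin{nota}\label{nota}
Given a plt blow-up, let $W\to Y$ be a small $\Qq$-factorialization and $h\colon W\to X$ the induced morphism. Let $S$ and $B_W$ be the strict transforms of $E$ and $B$, and put $a=a(E,X,B)>0$. The divisor $S$ is the pullback of $E$. Hence $h^{-1}(x)=S$, the divisor $-S|_S$ is nef and big, and
\begin{equation}\label{eq:crepant}
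K_W+B_W+S=h^*(K_X+B)+aS.
\end{equation}
The pair $(W,B_W+S)$ is plt and has the same log discrepancies as $(Y,B_Y+E)$. By \eqref{eq:crepant}, every prime divisor $F$ over $X\ni x$ satisfies
\begin{equation}\label{eq:ld}
a(F,X,B)=a(F,W,B_W+S)+a\mult_FS.
\end{equation}
\end{nota}

The next two lemmas are used only for Theorem \ref{thm:exc}. The first is the usual construction of plt blow-ups \cite{Pro00,Kud01,Xu14}, which needs no tie-breaking in the exceptional case.

\begin{lem}\label{lem:exist}
An exceptional singularity $(X\ni x,B)$ with positive mld is klt and has a plt blow-up.
\end{lem}

\begin{proof}
Take a log resolution $\mu\colon X'\to X$ of $(X,B)$ and of the maximal ideal $\mathfrak m_x$, and write $\mathfrak m_x\Oo_{X'}=\Oo_{X'}(-Z)$. Let $c>0$ be the minimum of $a(F,X,B)/\mult_FZ$ over the components $F$ of $Z$, attained at $E$. Fix an integer $k>c$ and put $G=\frac ck(H_1+\dots+H_k)$, where the $H_j$ are cut out by general linear combinations of generators of $\mathfrak m_x$. By Bertini's theorem, $\mu$ is a log resolution of $(X,B+G)$, this pair is lc, and $E$ is an lc place.

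No other lc place on $X'$ meets $E$, since blowing up the intersection would give a second lc place with center $x$. By Theorem \ref{thm:conn}, no other lc place on $X'$ meets $\mu^{-1}(x)$. After shrinking $X$, the only lc place of $(X,B+G)$ is therefore $E$. As $a(E,X,B)>0$, the pair $(X,B)$ is klt.

Apply Theorem \ref{thm:mmp}(2) to $(X,B+(1-\eta)G)$, with $0<\eta\ll1$, to extract $E$ alone. Run a $(-E)$-MMP over $X$. It does not contract $E$, because $E$ is positive on each contracted ray. At the end $-E$ is semiample over $X$; let $Y\to X$ be its ample model. The divisor $E$ is the pullback of its pushforward to $Y$, so it is not contracted on $Y$ either. The crepant pullback of $(X,B+G)$ to $Y$ is $(Y,B_Y+G_Y+E)$, where $G_Y$ is the strict transform of $G$, and its only lc place is $E$. Since $G$ and $E$ are $\Rr$-Cartier, so is $G_Y$. Hence $(Y,B_Y+E)$ is plt.
\end{proof}

\begin{lem}\label{lem:gap}
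Fix $d$ and a DCC set $\Gamma\subset[0,1]$. There is $\epsilon>0$ such that every plt blow-up of a $d$-dimensional klt exceptional singularity $(X\ni x,B)$ with $B\in\Gamma$ is $\epsilon$-plt.
\end{lem}

\begin{proof}
Choose $\epsilon\in(0,1)$ such that none of the thresholds in Theorem \ref{thm:lct} for $\Gamma\cup\{1\}$ lies in $[1-\epsilon,1)$. Let $f\colon Y\to X$ be a plt blow-up, and suppose that $a(F,Y,B_Y+E)\leq\epsilon$ for some $F\neq E$ over $X\ni x$.

Put $a=a(E,X,B)$. Take a general member $L$ of the free linear system $|-mE|$, for $m$ large and divisible, and put $G=\frac amf_*L$. Then
\[
f^*(K_X+B+G)=K_Y+B_Y+E+\tfrac amL.
\]
So $(X,B+G)$ is lc, $E$ is an lc place, and $b:=a(F,X,B+G)\leq\epsilon$. Apply Theorem \ref{thm:mmp}(2) to $(X,B+(1-\eta)G)$, with $0<\eta\ll1$, to obtain $V\to X$ extracting exactly $E$ and $F$. Put $\Theta=B_V+E+F$, where $B_V$ is the strict transform of $B$. Run a $-(K_V+\Theta)$-MMP over $X$, ending with a model $V'$ on which $-(K_{V'}+\Theta')$ is semiample over $X$. Primes denote pushforwards to $V'$.

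The pair $(V',B_V'+E'+(1-b)F')$ is lc, because $V'$ is $\Qq$-factorial and the crepant pullback of $(X,B+G)$ has a larger boundary. By the choice of $\epsilon$, the pair $(V',\Theta')$ is lc. By semiampleness, there is $R\geq0$ such that $(V',\Theta'+R)$ is lc and $K_{V'}+\Theta'+R\sim_{\Rr,X}0$. This pair is the crepant pullback of an lc pair $(X,B+R_X)$ with $R_X\geq0$. A $-(K_V+\Theta)$-MMP does not increase the log discrepancies of $(V,\Theta)$. So for $P\in\{E,F\}$,
\[
0\leq a(P,X,B+R_X)\leq a(P,V',\Theta')\leq a(P,V,\Theta)=0.
\]
Thus $(X,B+R_X)$ has two lc places with center $x$, a contradiction.
\end{proof}

\subsection{Bounded families}

A \emph{couple} $(S,\Sigma)$ is a normal projective variety with a reduced divisor. A set of couples is \emph{bounded} if its members all occur as fibers of finitely many projective families over varieties. By the theory of Chow varieties, a set of $n$-dimensional couples is bounded if and only if each member has a very ample divisor $H$ with $H^n$ and $\Sigma\cdot H^{n-1}$ uniformly bounded.

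\begin{thm}[{Boundedness of Fano varieties, \cite[Theorem 1.1]{Bir21}}]\label{thm:bab}
Fix $n$ and $\epsilon>0$. The $n$-dimensional projective varieties $S$ that carry a boundary $\Delta$ with $(S,\Delta)$ $\epsilon$-lc and $-(K_S+\Delta)$ nef and big form a bounded family.
\end{thm}

\section{Boundedness of Cartier indices and thresholds}

The aim of this section is Proposition \ref{prop:key}.

\subsection{Pullbacks in bounded families}

\begin{lem}\label{lem:cramer}
Let $\mathcal P$ be a bounded set of couples. There is a positive integer $N$ such that each $(S,\Sigma)\in\mathcal P$ has a log resolution $p\colon T\to S$ with the following properties. For every $\Rr$-Cartier $\Rr$-divisor $D$ on $S$:
\begin{enumerate}
\item if $D$ has integer coefficients, then so does $Np^*D$;
\item if $\Supp D\subset\Sigma$, then $\|p^*D\|\leq N\|D\|$.
\end{enumerate}
\end{lem}

\begin{proof}
First consider one couple and a projective log resolution $p\colon T\to S$. Let $P_1,\dots,P_k$ be the exceptional prime divisors, and $P_{k+1},\dots,P_l$ the strict transforms of the components of $\Sigma$. By the negativity lemma, no nonzero combination of $P_1,\dots,P_k$ is numerically trivial over $S$. So there are $p$-contracted curves $C_1,\dots,C_k$ for which the matrix $A=(P_i\cdot C_j)_{i,j\leq k}$ is invertible. Write $p^*D=D_T+\sum_{i\leq k}x_iP_i$, where $D_T$ is the strict transform of $D$. Then
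\begin{equation}\label{eq:system}
\sum_{i\leq k}x_i\,(P_i\cdot C_j)=-D_T\cdot C_j\qquad(1\leq j\leq k).
\end{equation}
Since $T$ is smooth, $A$ has integer entries. In case (1) the right side of \eqref{eq:system} is an integer too, so $(\det A)x_i\in\Zz$ by Cramer's rule. In case (2) we have $D_T=\sum_{i>k}x_iP_i$ with $|x_i|\leq\|D\|$, and \eqref{eq:system} expresses $x_1,\dots,x_k$ linearly in $x_{k+1},\dots,x_l$. Thus (1) and (2) hold with an $N$ that depends only on the matrix $(P_i\cdot C_j)_{i\leq l,\,j\leq k}$.

It remains to see that finitely many matrices suffice for all of $\mathcal P$. Consider a family over a variety $U$ in which the fibers belonging to $\mathcal P$ are dense. Its geometric generic fiber is a couple, and we choose $p$, the $P_i$ and the $C_j$ on it. These data are defined over a finite extension of $\Cc(U)$, so they spread out over a variety $U'$ dominating $U$. After shrinking $U'$, they are flat over $U'$ and restrict to data of the same kind on every closed fiber. By flatness the numbers $P_i\cdot C_j$ are constant. So one matrix serves for a dense open subset of $U$, and we conclude by Noetherian induction.
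\end{proof}

Note that the divisor $D$ is not required to extend over the family.

\subsection{Two criteria for a divisor to be Cartier}

\begin{lem}\label{lem:descend}
Let $(S,\Delta_0)$ be a klt pair with rational coefficients, $p\colon T\to S$ a projective log resolution, and $D$ a $\Qq$-Cartier Weil divisor on $S$. If $p^*D$ has integer coefficients, then $D$ is Cartier.
\end{lem}

\begin{proof}
Let $\Theta$ be the strict transform of $\Delta_0$ plus $1-\eta$ times the reduced exceptional divisor, with $\eta>0$ small and rational. Then $(T,\Theta)$ is klt, and $K_T+\Theta-p^*(K_S+\Delta_0)$ is effective and exceptional. By Theorem \ref{thm:mmp}(1) and the negativity lemma, a $(K_T+\Theta)$-MMP over $S$ ends with $q\colon T'\to S$ such that $K_{T'}+\Theta'=q^*(K_S+\Delta_0)$.

The pullback of $D$ is Cartier on the smooth variety $T$, and it is trivial on each contracted ray. A Cartier divisor that is trivial on such a ray descends to a Cartier divisor under the contraction \cite[Theorem 3.25(4)]{KM98}. So the pullback of $D$ stays Cartier at every step, and $q^*D$ is Cartier.

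Both $q^*D$ and $q^*D-(K_{T'}+\Theta')$ are nef and big over $S$, because they are numerically trivial over $S$ and $q$ is birational. By the base point free theorem \cite[Theorem 3.24]{KM98}, $mq^*D$ is free over $S$ for every $m\gg0$. Being numerically trivial over $S$, it is then the pullback of a Cartier divisor. Thus $mD$ and $(m+1)D$ are Cartier, and so is $D$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $S$ be a prime divisor on a $\Qq$-factorial variety $W$, with $(W,S)$ plt. Let $D$ be a Weil divisor on $W$ whose support does not contain $S$. If the $\Qq$-divisor $D|_S$ is Cartier, then $D$ is Cartier near $S$.
\end{lem}

\begin{proof}
Let $m$ be the Cartier index of $D$ at a closed point $y\in S$. Shrink $W$ around $y$ so that $mD=\divi(\varphi)$ and $D|_S=\divi(\psi)$. Then $\varphi|_S=u\psi^m$ for a unit $u$ on $S$.

Let $\pi\colon W'\to W$ be the index one cover, obtained by adjoining $z=\varphi^{1/m}$ and normalizing \cite[Definition 5.19]{KM98}. It is \'etale in codimension one, and $y$ has exactly one preimage. Put $S'=\pi^*S$. The pair $(W',S')$ is plt, so $S'$ is normal \cite[Propositions 5.20, 5.51]{KM98}. Over the generic point of $S$, the cover $S'\to S$ is given by $z^m=\varphi|_S$, that is, by $(z/\psi)^m=u$. By normality, $S'$ is the \'etale cover of $S$ obtained by adjoining an $m$-th root of $u$. Hence $y$ has $m$ preimages, and $m=1$.
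\end{proof}

\subsection{Estimates on an \texorpdfstring{$\epsilon$}{epsilon}-plt blow-up}

\begin{prop}\label{prop:key}
Fix $d$ and real numbers $\epsilon,\gamma>0$. There is a positive integer $I$, depending only on $d,\epsilon,\gamma$, with the following property. Consider an $\epsilon$-plt blow-up of a $d$-dimensional klt germ $(X\ni x,B)$ whose nonzero coefficients are at least $\gamma$. Then, in Notation \ref{nota}:
\begin{enumerate}
\item there is a curve $C\subset S$, not contained in $\Supp B_W$, such that $-S\cdot C>0$ and $-(K_W+S)\cdot C\leq I$;
\item $ID$ is Cartier near $S$ for every Weil divisor $D$ on $W$;
\item $(W,(1+\frac1I)B_W+S)$ is plt near $S$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\epsilon<1$. Write $(K_W+S)|_S=K_S+\Delta_0$, and put $\Delta=\Delta_0+B_W|_S$ and $\Sigma=\Supp\Delta$. By Theorem \ref{thm:adj}(2), $(S,\Delta)$ is $\epsilon$-lc. By \eqref{eq:crepant}, $-(K_S+\Delta)\sim_\Rr-aS|_S$ is nef and big. So Theorem \ref{thm:bab} gives a very ample divisor $H$ on $S$ with $H^{d-1}\leq v$, where $v=v(d,\epsilon)$.

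Let $C$ be the intersection of $d-2$ general members of $|H|$, with $C=S$ if $d=2$. It is a smooth curve in the smooth locus of $S$, and it is not contained in $\Sigma$ or in $\Supp B_W$. We have $-S\cdot C>0$ because $-S|_S$ is big. By the genus formula,
\[
0\leq\Delta_0\cdot C\leq\Delta\cdot C\leq-K_S\cdot C=(d-2)H^{d-1}+2-2g(C)\leq c,
\]
where $c=(d-2)v+2$. In particular $-(K_W+S)\cdot C\leq c$, so (1) holds whenever $I\geq c$.

The coefficients of $\Delta_0$ are at most $1-\epsilon$, so the integers $m$ in Theorem \ref{thm:adj}(1) divide $r=\lfloor1/\epsilon\rfloor!$. Hence $rD|_S$ has integer coefficients for every Weil divisor $D$ on $W$ not containing $S$. It follows that the nonzero coefficients of $\Delta$ are at least $\delta=\min\{\frac12,\frac\gamma r\}$, so $\Sigma\cdot H^{d-2}\leq c/\delta$. The couples $(S,\Sigma)$ therefore form a bounded set depending only on $d,\epsilon,\gamma$. Take $N$ and $p\colon T\to S$ from Lemma \ref{lem:cramer}.

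Let $D$ be a Weil divisor on $W$. After adding a principal divisor, we may assume that its support does not contain $S$. By Lemma \ref{lem:cramer}(1), $p^*(NrD|_S)$ has integer coefficients. By Lemma \ref{lem:descend} for the klt pair $(S,\Delta_0)$, the divisor $NrD|_S$ is Cartier. By Lemma \ref{lem:lift}, $NrD$ is Cartier near $S$. So (2) holds whenever $Nr$ divides $I$.

Finally, write $K_T+\Delta_T=p^*(K_S+\Delta)$. The coefficients of $\Delta_T$ are at most $1-\epsilon$. Since $0\leq B_W|_S\leq\Delta\leq\Sigma$, Lemma \ref{lem:cramer}(2) gives $\|p^*(B_W|_S)\|\leq N$. If $I>N/\epsilon$, then $\Delta_T+\frac1Ip^*(B_W|_S)$ has simple normal crossing support and coefficients less than $1$. Then $(S,\Delta+\frac1IB_W|_S)$ is klt, and (3) follows from Theorem \ref{thm:adj}(3).

Any multiple $I$ of $Nr$ larger than $c$ and $N/\epsilon$ has all three properties.
\end{proof}

\section{Proof of the main theorems}

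Fix $d$, $\epsilon$ and a DCC set $\Gamma\subset[0,1]$. We may assume that $1\in\Gamma$. Let $\gamma$ be the least positive element of $\Gamma$, and take $I=I(d,\epsilon,\gamma)$ from Proposition \ref{prop:key}. For $R>0$ put
\[
\Gamma[R]=\{\,n-\gamma_1-\dots-\gamma_l\mid n\in\Zz,\ n\leq R,\ l\geq0,\ \gamma_j\in\Gamma\,\}\cap[0,\infty).
\]
In such an expression $0\leq n\leq R$, and at most $R/\gamma$ of the $\gamma_j$ are nonzero. Hence $\Gamma[R]$ is an ACC subset of $[0,R]$, and it is finite if $\Gamma$ is finite.

\subsection{Proof of Theorem \ref{thm:ld}}

\begin{lem}\label{lem:formula}
Consider an $\epsilon$-plt blow-up of a $d$-dimensional klt germ $(X\ni x,B)$ with $B\in\Gamma$. In Notation \ref{nota}:
\begin{enumerate}
\item $qa\in\Gamma[I^2]$ for some positive integer $q$; in particular $a\leq I^2$;
\item if $F$ is a prime divisor over $X\ni x$ and $b:=a(F,W,B_W+S)\leq M$, then $Ib\in\Gamma[I(I+1)M]$.
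\end{enumerate}
\end{lem}

\begin{proof}
Write $B_W=\sum b_iB_i$ with $B_i$ prime and $b_i\in\Gamma$.

(1) Intersect \eqref{eq:crepant} with the curve $C$ of Proposition \ref{prop:key}(1), which is contracted by $h$:
\[
(-IS\cdot C)\,a=-I(K_W+S)\cdot C-\sum_ib_i\,(IB_i\cdot C).
\]
All these intersection numbers are integers by Proposition \ref{prop:key}(2). Moreover $-IS\cdot C>0$, $-I(K_W+S)\cdot C\leq I^2$ and $IB_i\cdot C\geq0$. Take $q=-IS\cdot C$.

(2) We have
\[
Ib=I\,a(F,W,S)-\sum_ib_i\,(I\mult_FB_i).
\]
The center of $F$ lies in $S$, so $I\,a(F,W,S)$ and $I\mult_FB_i$ are nonnegative integers by Proposition \ref{prop:key}(2). Proposition \ref{prop:key}(3) gives $b-\frac1I\mult_FB_W\geq0$. Hence
\[
a(F,W,S)=b+\mult_FB_W\leq(I+1)b\leq(I+1)M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ld}]
Suppose that $a\geq\epsilon_0$ and $a(F,X,B)\leq M$. Both terms on the right of \eqref{eq:ld} are nonnegative, so each is at most $M$. By Proposition \ref{prop:key}(2), $k=I\mult_FS$ is an integer, and $0\leq k\leq IM/\epsilon_0$. The integer $q$ in Lemma \ref{lem:formula}(1) is at most $I^2/\epsilon_0$. By \eqref{eq:ld} and Lemma \ref{lem:formula},
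\[
a(F,X,B)\in\frac1I\,\Gamma[I(I+1)M]+\frac{k}{Iq}\,\Gamma[I^2].
\]
There are finitely many possible pairs $(k,q)$. For each of them the right side is a sum of two ACC sets, hence an ACC set, and it is finite if $\Gamma$ is finite.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:exc} and \ref{thm:mld}}

\begin{proof}[Proof of Theorem \ref{thm:mld}]
By \eqref{eq:ld}, every $F\neq E$ over $X\ni x$ satisfies $a(F,X,B)>\epsilon$. This proves (2).

If $\mld(X\ni x,B)\leq\epsilon$, then by (2) and Lemma \ref{lem:formula}(1),
\[
\mld(X\ni x,B)=a\in\bigcup_{q\geq1}\frac1q\,\Gamma[I^2].
\]
For each $\eta>0$, only finitely many sets in this union meet $[\eta,\infty)$. So the union satisfies the ACC, and it has no nonzero accumulation point if $\Gamma$ is finite. In the remaining case, $\epsilon<\mld(X\ni x,B)\leq a\leq I^2$, and Theorem \ref{thm:ld} applies with $\epsilon_0=\epsilon$ and $M=I^2$. This proves (1).
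\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
Take $\epsilon$ from Lemma \ref{lem:gap}. Let $\Gamma'$ be the union of $\{0\}$ and the set in Theorem \ref{thm:mld}(1) for $d,\epsilon,\Gamma$. Suppose that $\mld(X\ni x,B)>0$. By Lemmas \ref{lem:exist} and \ref{lem:gap}, the germ is klt, it has a plt blow-up, and all its plt blow-ups are $\epsilon$-plt. This gives (1). If moreover $\mld(X\ni x,B)\leq\epsilon$, let $F$ be a divisor attaining the mld. By Theorem \ref{thm:mld}(2), the reduced component of every plt blow-up equals $F$. This gives (2).
\end{proof}

\end{document}
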